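# Local correction over the Boolean cube by majority logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amireddy, Behera, Paraashar, Srinivasan and Sudan proved that degree-$d$ polynomials from $\{0,1\}^n$ to any Abelian group can be locally corrected up to half the minimum distance, and locally list corrected up to the minimum distance, with $\tilde O((\log n)^d)$ queries. We give short, self-contained proofs. Our unique corrector is Reed's majority-logic decoder, run once after a change of coordinates. Our list-size bound follows by induction from one inequality. It improves the known bound from $\exp(O_d(1/\varepsilon)^{O(d)})$ to $(2^d\varepsilon)^{-(d+1)}$.

## 1. Results

Let $G$ be an Abelian group, and write $x^S=\prod_{i\in S}x_i$. Let $\mathcal P_d(n)$ be the set of functions $\{0,1\}^n\to G$ of the form $\sum_{|S|\le d}c_Sx^S$ with $c_S\in G$. Let $\delta(f,g)$ be the fraction of points where $f$ and $g$ differ. Algorithms have oracle access to a function $f:\{0,1\}^n\to G$, and they can add, subtract and compare elements of $G$.

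The following theorems hold for every $G$, every $d\ge1$ and every $\varepsilon>0$.

**Theorem 1 (local correction).** There is a randomized algorithm that makes $O_{d,\varepsilon}((\log n)^d\log\log n)$ nonadaptive queries and has the following property. If $P\in\mathcal P_d(n)$ and $\delta(f,P)\le 2^{-d-1}-\varepsilon$, then on every input $a\in\{0,1\}^n$ it outputs $P(a)$ with probability at least $3/4$.

**Theorem 2 (list size).** Write $z_+=\max(z,0)$. For every $f$,
$$\sum_{P\in\mathcal P_d(n)}\bigl(1-2^d\delta(f,P)\bigr)_+^{\,d+1}\le 1. \tag{1}$$
In particular, at most $(2^d\varepsilon)^{-(d+1)}$ polynomials $P\in\mathcal P_d(n)$ satisfy $\delta(f,P)\le 2^{-d}-\varepsilon$.

**Theorem 3 (local list correction).** There is a randomized algorithm that makes $O_{d,\varepsilon}(1)$ queries and outputs at most $(2^{d-1}\varepsilon)^{-(d+1)}$ randomized oracle algorithms, each making $O_{d,\varepsilon}((\log n)^d\log\log n)$ queries. With probability at least $3/4$, the following holds for all $P\in\mathcal P_d(n)$ with $\delta(f,P)\le2^{-d}-\varepsilon$: one of the output algorithms returns $P(a)$ with probability at least $3/4$ on every input $a$.

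### Previous work

Amireddy, Behera, Paraashar, Srinivasan and Sudan [2, Theorems 1.3.1, 1.3.3, 1.3.4] proved these results for the same radii, with $\tilde O((\log n)^d)$ queries and list size $\exp(O_d(1/\varepsilon)^{O(d)})$. They had treated $d=1$ in [1]. Over $\mathbb R$, $\Omega(\log n/\log\log n)$ queries are necessary [6]. Lists of size polynomial in $1/\varepsilon$ were known for $d=1$ [1] and for $G=\mathbb F_2$ [8].

Later work sharpens a lemma of [2] on Hamming slices [3] and extends the theorems to larger grids by the same sequence of steps [4]. I know of no earlier proof simpler than that of [2].

### What is new

The main contribution is the proofs. Inequality (1), and with it a polynomial list size for all groups and degrees, also appears to be new.

| Result | Proof in [1, 2] | Proof here |
|---|---|---|
| Theorem 1 | Three composed algorithms: two error reductions analysed by hypercontractivity, then interpolation on a recursively built set, using an integer solvability criterion | One majority-logic decoder and a variance bound |
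| Theorem 2 | Structure theorem for Abelian groups, separate cases for large and small primes, polynomial anticoncentration, sunflowers, the footprint bound, a tower of quotients | One induction, the same for all groups |
| Theorem 3 | Eigenvalues of Johnson graphs, sampling and distance lemmas on slices | A symmetry argument |

We use no result of [1, 2]. The outside tools are Parseval's identity and the inequalities of Markov, Chebyshev and Hoeffding. Sections 2 and 3 contain the whole proof of Theorem 1. For completeness, Section 6 proves the remaining headline result of [2], on groups of bounded exponent.

### Ideas taken from elsewhere

- Random subcubes, and geometric weights that make queries nearly uniform, come from [6, 1, 2]. Lemma 1(i) is a version of the sampling lemma of [1].
- The decoder is Reed's [10]. Lemma 2 is closely related to order shattering [5].
- Summing a power of the excess agreement comes from [7] and is also used in [2]. The drop in degree between parallel half-cubes is exploited in [8].
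- Section 5 uses the advice framework of [11], as [1, 2] do, together with the leave-one-out argument of learning theory (see [9]).

## 2. Random cubes

Given $a\in\{0,1\}^n$ and $h:[n]\to[k]$, define $x:\{0,1\}^k\to\{0,1\}^n$ by
$$x(y)_i=a_i\oplus y_{h(i)}.$$
Then $x(0)=a$. Each coordinate of $x(y)$ is some $y_j$ or $1-y_j$, so $P\in\mathcal P_d(n)$ implies $P\circ x\in\mathcal P_d(k)$.

Draw $h(1),\dots,h(n)$ independently from a probability vector $w=(w_1,\dots,w_k)$. The *bias* of $y$ is
$$\beta(y)=\sum_j w_j(-1)^{y_j}.$$

**Lemma 1.** Let $E\subseteq\{0,1\}^n$ have density $\mu$. Let $y,y'$ be independent uniform points of a nonempty set $B\subseteq\{0,1\}^k$. Put
$$\hat\mu=\Pr_y[x(y)\in E],\qquad \sigma=\bigl(\mathbb E\,\beta(y\oplus y')^2\bigr)^{1/2}.$$

(i) If $a$ is uniform and independent of $h$, then $\mathbb E_{a,h}(\hat\mu-\mu)^2\le\sigma$.

(ii) For every fixed $a$, we have $\mathbb E_h(\hat\mu-\mu)^2\le\sigma+2n\max_{y\in B}|\beta(y)|$.

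*Proof.* Let $g=1_E-\mu$, so that $(\hat\mu-\mu)^2=\mathbb E_{y,y'}\,g(x(y))g(x(y'))$. Fix $y,y'$ and put $\rho=\beta(y\oplus y')$. The $n$ pairs $\bigl((-1)^{x(y)_i},(-1)^{x(y')_i}\bigr)$ are independent. Given $a$, the $i$-th pair equals $(s,s')$ with probability
$$\tfrac14(1+\rho ss')+\tfrac14(-1)^{a_i}\bigl(s\beta(y)+s'\beta(y')\bigr).$$

If $a$ is uniform, the second term averages to zero. Expanding $g$ in characters and using Parseval then gives
$$\mathbb E_{a,h}\,g(x(y))g(x(y'))=\sum_{A\ne\emptyset}\hat g(A)^2\rho^{|A|}\le|\rho|.$$
Since $\mathbb E|\rho|\le\sigma$, this proves (i).

If $a$ is fixed, the second term changes the law of each pair by at most $|\beta(y)|+|\beta(y')|$ in $\ell_1$ norm. It therefore changes the joint law by at most $n$ times this. Since $|g|\le1$, (ii) follows. ∎

When $w$ is uniform and $B=\{0,1\}^k$, we have $\sigma=k^{-1/2}$.

## 3. Proof of Theorem 1

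We will find all coefficients of $P\circ x$, whose constant term is $P(a)$. Reed's decoder finds a coefficient by taking alternating sums over small subcubes. However, Lemma 1(ii) only lets us trust points of tiny bias, and flipping a heavy coordinate creates a large bias. The remedy is that Reed's identity survives if later coordinates are allowed to react to earlier ones. We use this freedom to cancel the bias.

### Reed's identity in triangular coordinates

Call $\Phi:\{0,1\}^k\to\{0,1\}^k$ *triangular* if $\Phi(\xi)_j\oplus\xi_j$ depends only on $\xi_1,\dots,\xi_{j-1}$, for each $j$. Such a map is a bijection. For $S\subseteq[k]$, put
$$Y(S,\xi)=\{\Phi(\xi\oplus1_U):U\subseteq S\},\qquad \chi_S(y)=\prod_{j\in S}(2y_j-1).$$
Order the subsets of $[k]$ by letting $T\prec S$ if $\sum_{j\in T}2^j<\sum_{j\in S}2^j$.

**Lemma 2.** If $\Phi$ is triangular, then $\sum_{y\in Y(S,\xi)}\chi_S(y)\,y^T$ equals $1$ for $T=S$ and $0$ for $T\prec S$.

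*Proof.* Generate a point $y\in Y(S,\xi)$ from left to right. The bits $y_j$ with $j\in S$ can be chosen freely, and every other bit is determined by the free bits before it.

If $T=S$, only the all-ones choice contributes, and it contributes $1$. If $T\prec S$, the largest element $j$ of $S\triangle T$ lies in $S\setminus T$. Each $i\in T$ either lies in $S\setminus\{j\}$ or is less than $j$. So flipping the free bit $y_j$, with the other free bits fixed, preserves $y^T$ and negates $\chi_S(y)$. The terms cancel in pairs. ∎

### Greedy balancing

Let $m$ be odd. Split $[k]$ into $J=1+m\lceil\log_2(mn)\rceil$ consecutive blocks of length $m$, so that $k=mJ$. Let the probability vector $w$ be constant on each block and drop by a factor of $1+1/m$ from each block to the next. Then
$$w_j\le\frac1m\quad\text{for all }j,\qquad mw_k\le\Bigl(1+\frac1m\Bigr)^{-(J-1)}\le\frac1{mn}.$$

Define a triangular map $y=\Phi(\xi)$ by
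$$D_0=0,\qquad y_j=\xi_j\oplus\mathbf 1[D_{j-1}>0],\qquad D_j=D_{j-1}+w_j(-1)^{y_j}.$$
The walk $D$ ends at $D_k=\beta(y)$. If $\xi_j=0$, step $j$ is *greedy* and $|D_j|=\bigl||D_{j-1}|-w_j\bigr|$. Otherwise $|D_j|=|D_{j-1}|+w_j$.

Let $\Omega$ be the set of $\xi$ that have a majority of zeros in every block, and let $B=\Phi(\Omega)$.

**Lemma 3.**

(a) Every $y\in B$ has $|\beta(y)|\le1/(mn)$.

(b) For uniform $\xi\in\Omega$, the laws of $\xi$ and $\xi\oplus1_U$ are within total variation distance $|U|/\sqrt m$.

(c) For this $B$ and $w$, the quantity $\sigma$ of Lemma 1 satisfies $\sigma^2\le2/m$.

*Proof.* (a) We show by induction that a block whose weights equal $\omega$ ends with $|D|\le m\omega$. By the induction hypothesis, or because $D_0=0$, the block starts with $|D|\le(m+1)\omega$.

If $|D|\le\omega$ after some step of the block, then at most $m-1$ steps remain and we are done. Otherwise every greedy step lowers $|D|$ by exactly $\omega$, and every other step raises it by $\omega$. Greedy steps are in the majority, so $|D|$ falls by at least $\omega$ over the block. Hence $|\beta(y)|\le mw_k\le 1/(mn)$.

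(b) Flipping bit $j$ takes $\xi$ out of $\Omega$ exactly when $\xi_j=0$ and the rest of its block is tied. This has probability $\binom{m-1}{(m-1)/2}2^{-(m-1)}\le1/\sqrt m$. That proves the case $|U|=1$, and the triangle inequality gives the general case.

(c) For $i<j$, flipping $\xi_j$ preserves $y_i$ and flips $y_j$. So (b) gives $|\mathbb E_{y\in B}(-1)^{y_i+y_j}|\le1/\sqrt m$. Therefore
$$\sigma^2=\sum_{i,j}w_iw_j\bigl(\mathbb E_{y\in B}(-1)^{y_i+y_j}\bigr)^2\le\sum_jw_j^2+\frac1m\le\frac2m.\qquad∎$$

### The algorithm

We may assume $\varepsilon\le2^{-d-1}$. Let $m$ be the least odd integer with $\sqrt m\ge512/\varepsilon^2$. Let $N\le(k+1)^d$ be the number of sets $S\subseteq[k]$ with $|S|\le d$, and let $r=\lceil\varepsilon^{-2}\ln(8N)\rceil$. On input $a$:

1. Draw $h$ from $w$.
2. Go through the sets $S$ with $|S|\le d$ in decreasing order under $\prec$. For each $S$, draw $r$ independent uniform points $\xi\in\Omega$. Each casts the vote
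$$\sum_{y\in Y(S,\xi)}\chi_S(y)\Bigl(f(x(y))-\sum_{T\succ S,\ |T|\le d}\tilde c_T\,y^T\Bigr).$$
Let $\tilde c_S$ be a most frequent vote.
3. Output $\tilde c_\emptyset$.

The queries are nonadaptive. Since $k=O_\varepsilon(\log n)$, their number is at most $2^dNr=O_{d,\varepsilon}((\log n)^d\log\log n)$.

### Correctness

Write $P(x(y))=\sum_{|T|\le d}c_Ty^T$, so that $c_\emptyset=P(a)$. Let $E$ be the set where $f\ne P$. Its density is $\mu\le2^{-d-1}-\varepsilon$. Call a vote *spoiled* if one of its queries lies in $E$.

If $\tilde c_T=c_T$ for all $T\succ S$, then by Lemma 2 every unspoiled vote for $S$ equals $c_S$. So the output is correct provided that, for every $S$, fewer than half of the votes are spoiled.

Lemmas 1(ii) and 3 give
$$\mathbb E_h(\hat\mu-\mu)^2\le\sqrt{2/m}+2/m\le4/\sqrt m\le\varepsilon^2/128.$$
Hence $\hat\mu\le\mu+\varepsilon/4$ with probability at least $7/8$. Fix such an $h$. By Lemma 3(b), each query $x(\Phi(\xi\oplus1_U))$ lies in $E$ with probability at most
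$$\hat\mu+d/\sqrt m\le\mu+\varepsilon/2\le2^{-d-1}-\varepsilon/2.$$

A vote makes at most $2^d$ queries, so it is spoiled with probability at most $1/2-\varepsilon$. Given $h$, these events are independent for different votes. By Hoeffding's inequality and a union bound, the probability that some $S$ has at least half of its votes spoiled is at most $Ne^{-2\varepsilon^2r}\le1/8$. The total failure probability is at most $1/4$. ∎

## 4. Proof of Theorem 2

We need the standard fact that distinct members of $\mathcal P_d(n)$ are at distance at least $2^{-d}$. To see it, let $x^S$ be the $\prec$-largest monomial of their difference. By Lemma 2 with $\Phi$ the identity, the difference is nonzero somewhere on every subcube with free coordinates $S$.

Write $f_0,f_1$ and $P_0,P_1$ for the restrictions of $f$ and $P$ to $x_n=0$ and $x_n=1$. For $n,d\ge1$ we have $P_1-P_0\in\mathcal P_{d-1}(n-1)$.

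**Lemma 4.** The set of $P\in\mathcal P_d(n)$ with $\delta(f,P)<2^{-d}$ is finite and can be computed from the table of $f$.

*Proof.* If $n=0$ or $d=0$, such a $P$ is a constant that occurs as a value of $f$. Otherwise $\delta(f_i,P_i)<2^{-d}$ for some $i$, and $\delta(f_1-f_0,P_1-P_0)\le2\delta(f,P)<2^{-(d-1)}$. Recursion gives finitely many candidates for $P_i$ and for $P_1-P_0$, and hence for $P$. Test each candidate. ∎

The induction for (1) rests on an elementary inequality.

**Lemma 5.** Let $d\ge1$, $0<a\le1$ and $a\ge b_1\ge\dots\ge b_t>-a$. Suppose that
$$b_i+b_j\le0\quad(i\ne j),\qquad \sum_j\Bigl(\frac{1+b_j}2\Bigr)^d\le1. \tag{2}$$
Then
$$\sum_j\Bigl(\frac{a+b_j}2\Bigr)^{d+1}\le\frac{a^{d+1}+(b_1)_+^{d+1}}2.$$

*Proof.* Put $b=b_1$. If $b\le0$, each $(a+b_j)/2$ is at most $a/2$ and at most $a(1+b_j)/2$. By (2), the sum is then at most $(a/2)a^d$. If $b>0$ and $t=1$, the claim is convexity.

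In the remaining case, $-a<b_j\le-b<0$ for all $j\ge2$, so $b<a$. Put
$$u=\frac{a+b}2,\qquad v=\frac{a-b}2,\qquad\lambda=\frac{a-b}{1-b}\in[v,a].$$
For $j\ge2$ we have $(a+b_j)/2\le v$ and $\frac{a+b_j}{1+b_j}=1-\frac{1-a}{1+b_j}\le\lambda$. So (2) gives
$$\sum_{j\ge2}\Bigl(\frac{a+b_j}2\Bigr)^{d+1}\le v\lambda^d\Bigl(1-\Bigl(\frac{1+b}2\Bigr)^d\Bigr)=v\bigl(\lambda^d-(\lambda-v)^d\bigr)\le v(a^d-u^d).$$
The last step holds because $z^d-(z-v)^d$ is nondecreasing for $z\ge v$, and $a-v=u$. Now add the term $u^{d+1}$ for $j=1$. Using $u-v=b$ and convexity, the whole sum is at most
$$bu^d+va^d\le b\,\frac{a^d+b^d}2+\frac{a-b}2\,a^d=\frac{a^{d+1}+b^{d+1}}2.\qquad∎$$

**Proof of (1).** We induct on $n$, for all $d\ge0$ at once. If $d=0$, the sum is $\sum_{c\in G}\Pr[f=c]=1$. If $n=0$, only $P=f$ contributes. So let $n,d\ge1$.

Form a bipartite graph whose vertices are the pairs $(i,R)$ with $i\in\{0,1\}$ and $R\in\mathcal P_d(n-1)$. Give $(i,R)$ the *score* $s(i,R)=1-2^d\delta(f_i,R)\le1$. For each $P\in\mathcal P_d(n)$ with $\delta(f,P)<2^{-d}$, join $(0,P_0)$ to $(1,P_1)$. The score of this edge is $1-2^d\delta(f,P)>0$, which is the average of the scores of its ends. By Lemma 4, there are finitely many edges.

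*The scores $b_1,\dots,b_t$ of the neighbours of any vertex $(i,R)$ satisfy (2).* The neighbours have the form $(1-i,R+Q_j)$ for distinct $Q_j\in\mathcal P_{d-1}(n-1)$. Any two $Q_j$ are at distance at least $2^{-(d-1)}$, so the triangle inequality gives the first condition. Also,
$$0<\frac{1+b_j}2=1-2^{d-1}\delta(f_{1-i}-R,\,Q_j),$$
so the second condition follows from (1) for $n-1$ variables and degree $d-1$.

*The edges form vertex-disjoint stars.* Let $VV'$ be an edge with $s(V')\le s(V)$. If $V'$ had another neighbour $V''$, then $s(V')+s(V'')\le s(V)+s(V'')\le0$ by (2). This is impossible, because edges have positive score. So $V'$ has degree one. Hence every component with an edge is a star whose centre has the largest score in it.

Apply Lemma 5 to each star, with $a$ the score of its centre, and add the results. The left side of (1) is at most
$$\frac12\sum_Rs(0,R)_+^{d+1}+\frac12\sum_Rs(1,R)_+^{d+1}.$$
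This is at most $1$ by the induction hypothesis for $f_0$ and $f_1$. ∎

**Remark.** For $d=1$ and $G=\mathbb F_2$, (1) holds with equality and is Parseval's identity. The exponent in (1) cannot be lowered for any $d$ or any $G\ne0$. Indeed, take $n=d+1$ and $f=c\,x_1\cdots x_{d+1}$ with $c\ne0$. Changing $f$ by $\pm c$ at any one point removes its top coefficient. This gives $2^{d+1}$ polynomials of score $1/2$.

## 5. Proof of Theorem 3

We may assume $\varepsilon\le2^{-d}$. Let $L=(2^{d-1}\varepsilon)^{-(d+1)}$. Choose $t=t(d,\varepsilon)$ so large that
$$\eta:=4\varepsilon^{-2}2^{-t/2}+L/t\quad\text{satisfies}\quad L(1+2^{d+2})\eta\le1/4.$$

**A cube through $t$ points.** Let $k=2^t$, and identify $[k]$ with $\{0,1\}^t$. Given $a\in\{0,1\}^n$ and a tuple $z=(z_1,\dots,z_t)$ of points of $\{0,1\}^n$, define the map $x$ using
$$h(i)=(a_i\oplus z_{1,i},\dots,a_i\oplus z_{t,i}).$$
Let $\pi_j\in\{0,1\}^k$ be the point whose coordinate indexed by $u\in\{0,1\}^t$ is $u_j$. Then $x(\pi_j)=z_j$. Define
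$$\Lambda_a(z)=\bigl\{(R(\pi_1),\dots,R(\pi_t)):\ R\in\mathcal P_d(k),\ \delta(f\circ x,R)\le2^{-d}-\varepsilon/2\bigr\}\subseteq G^t.$$
By Lemma 4, this set can be computed with $2^k$ queries. By Theorem 2, it has at most $L$ members. Permuting $z_1,\dots,z_t$ only renames the variables of the small cube, so it permutes the coordinates of $\Lambda_a(z)$ in the same way.

**Leaving one point out.** Fix $P\in\mathcal P_d(n)$ with $\delta(f,P)\le2^{-d}-\varepsilon$, and write $P(z)=(P(z_1),\dots,P(z_t))$. Let $a,z_1,\dots,z_t$ be independent and uniform. Then $a$ and $h$ are independent and uniform. Lemma 1(i) and Chebyshev's inequality, applied to the set where $f\ne P$, give
$$\Pr[P(z)\notin\Lambda_a(z)]\le4\varepsilon^{-2}2^{-t/2}.$$

Call $j\in[t]$ *ambiguous* if some member of $\Lambda_a(z)$ differs from $P(z)$ in coordinate $j$ and nowhere else. Each member makes at most one index ambiguous, so at most $L$ indices are ambiguous. By symmetry, the index $t$ is ambiguous with probability at most $L/t$.

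Call $(a,z)$ *bad* if $P(z)\notin\Lambda_a(z)$ or $t$ is ambiguous. This has probability at most $\eta$.

**The algorithm.** Draw $a$ and $z$ uniformly, and compute $\Lambda_a(z)$. For each $c\in\Lambda_a(z)$, define a deterministic function $\psi_c:\{0,1\}^n\to G$ as follows.

> On input $b$, compute $\Lambda_a(z_1,\dots,z_{t-1},b)$. Return the last coordinate of the first member found that agrees with $c$ in coordinates $1,\dots,t-1$. If there is none, return $0$.

For each $c$, output the corrector of Theorem 1 with oracle $\psi_c$ and with $2^{-d-2}$ in place of $\varepsilon$. Each call to $\psi_c$ costs $2^k=O_{d,\varepsilon}(1)$ queries to $f$, so the list size and query bounds are as stated.

**Correctness.** Fix $P$ as above, and let $c=P(z)$. Except with probability $\eta$, we have $c\in\Lambda_a(z)$. In that case $\psi_c(b)=P(b)$ whenever $(a,(z_1,\dots,z_{t-1},b))$ is not bad. By Markov's inequality, except with probability $2^{d+2}\eta$, this tuple is bad for at most a $2^{-d-2}$ fraction of the points $b$.

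When neither exception occurs, $\delta(\psi_c,P)\le2^{-d-2}$. By Theorem 1, the corresponding corrector then computes $P$ at every input with probability at least $3/4$. There are at most $L$ choices of $P$ by Theorem 2, so the total failure probability is at most $L(1+2^{d+2})\eta\le1/4$. ∎

## 6. Groups of bounded exponent

**Theorem 4 ([2, Theorem 1.3.2]).** If $G$ has finite exponent $M$, then $O_{M,d,\varepsilon}(1)$ queries suffice in Theorem 1.

*Proof.* We follow [6, 2], with a direct congruence in place of Kummer's theorem. Let $K=M\cdot d!$. Let $Y\subseteq\{0,1\}^{2K}$ consist of the points of weight $K$ supported on $[K+d]$.

A monomial involving a variable outside $[K+d]$ vanishes on $Y$. Any other monomial of degree $i\le d$ equals $1$ at exactly $\binom{K+d-i}{d}$ points of $Y$. Since $d!\binom Xd\in\mathbb Z[X]$, this count is congruent modulo $M$ to $\binom{d-i}d$, which is $1$ for $i=0$ and $0$ otherwise. Thus
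$$P(a)=\sum_{y\in Y}P(x(y)).$$
For uniform $h:[n]\to[2K]$, each $x(y)$ in this sum is uniform. So it suffices to compute $P(b)$ at a uniform point $b$ with failure probability at most $1/(4|Y|)$.

To do so, read $f$ on a fresh random cube based at $b$, with uniform weights and dimension $k=\lceil(4|Y|/\varepsilon^2)^2\rceil$. By Lemma 1(i), the error rate on this cube is below $2^{-d-1}$ except with probability $\varepsilon^{-2}k^{-1/2}\le1/(4|Y|)$. In that case the restriction of $P$ is the only polynomial of degree at most $d$ that close to the values read. Find it by Lemma 4 and evaluate it at $0$. ∎
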